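\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\tensor}{\otimes}
\newcommand{\1}{\mathbf{1}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\PV}{\mathcal{P}(\mathcal{V})}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{An Analogue of Gleason's Theorem for Every Order of Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Gleason-type theorems for quantum histories assume additivity in each argument. We replace additivity by an arbitrary member of Sorkin's hierarchy of sum rules. On a Hilbert space of finite dimension at least $k+2$, every bounded complex assignment to history propositions with no interference of order $k+1$ has the form $l(\alpha)=\tr(\alpha^{\tensor k}Y)$. Neither continuity nor measurability is assumed, and the bound $k+2$ is the best possible for every $k$. The case $k=1$ is Marlow's analogue of Gleason's theorem. We also classify the bounded normal assignments of every level in infinite dimensions.
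\end{abstract}

\section{Introduction and Summary}

In \cite{Marlow} Marlow gave an analogue of Gleason's theorem for complex numbers assigned additively to history propositions. Here we ask what remains of that theorem when additivity is weakened so as to allow interference. We begin with the histories algebra and the weaker axioms, and then state and prove a Gleason-like theorem for each of them. After discussing some consequences we pass to infinite dimensions.

We work in Isham's History Projection Operator (HPO) formulation \cite{Isham}. Propositions about $n\geq1$ times form the lattice $\PV$ of projections on $\V=\tensor^n\mathcal{H}$, where $\mathcal{H}$ is a complex Hilbert space. Those of product form,
\begin{equation}
\alpha=\hat\alpha_n\tensor\cdots\tensor\hat\alpha_1,
\label{homog}
\end{equation}
are called homogeneous. Given a density operator $\hat\rho$, and writing $C_\alpha=\hat\alpha_n\cdots\hat\alpha_1$, two numbers are naturally attached to such a history:
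\begin{equation}
\tr(C_\alpha\hat\rho)\qquad\mbox{and}\qquad\tr(C_\alpha\hat\rho\,C_\alpha^\dagger).
\label{two}
\end{equation}
The first is the complex `peg' of \cite{Marlow}, and it is additive in each entry. The second is the probability of a sequence of measurement outcomes, and in general it is not. A theorem that starts from additivity excludes it at the outset.

Sorkin \cite{Sorkin} showed how to relax additivity by degrees. For mutually orthogonal projections $\alpha_1,\dots,\alpha_{k+1}$ put $\alpha_S=\sum_{i\in S}\alpha_i$, with $\alpha_\emptyset=\0$. A function $f$ on $\PV$ obeys the \emph{sum rule of level $k$} if, for every such family,
\begin{equation}
\sum_{S\subseteq\{1,\dots,k+1\}}(-1)^{|S|}f(\alpha_S)=0.
\label{sumrule}
\end{equation}
When $f(\0)=0$, level one is additivity. Level two allows pairs of alternatives to interfere, as they do in the second expression in (\ref{two}). Level $k$ allows interference among as many as $k$ alternatives.

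Every polynomial of degree at most $k$ in the matrix entries of $\alpha$ obeys (\ref{sumrule}), since its differences of order $k+1$ vanish. Our task is the converse. We will show that in finite dimensions there are no other bounded solutions if $\dim\V\geq k+2$, and that there are others if $2\leq\dim\V\leq k+1$. The exceptional r\^ole of the qubit in Gleason's theorem is thus the first case of a general pattern.

Two lines of earlier work are close to this. The first generalises Gleason's theorem while keeping additivity. Bunce and Wright \cite{BW} treated bounded vector-valued measures on von Neumann algebras. Isham, Linden and Schreckenberg \cite{ILS} and Wright \cite{Wright} treated decoherence functionals, and Rudolph and Wright \cite{RWmulti} treated functions of any number of projections. Wallach \cite{Wallach} and, recently, Fullwood and Yang \cite{FY} gave versions for product propositions. The results on several arguments start from a separately additive function defined on \emph{all} tuples. A solution of (\ref{sumrule}) does yield a separately additive function, its interference term of order $k$, but only on mutually orthogonal tuples, so those results do not apply.

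The second line concerns the sum rules in a linear setting. Sorkin \cite{Sorkin} and Salgado \cite{Salgado} studied them on algebras of sets. Chryssomalakos and Durdevich \cite{CD} obtained polynomials of degree $k$ by imposing the sum rule on arbitrary elements of an algebra, whether orthogonal or not. Rule (\ref{sumrule}), by contrast, relates only commuting propositions. As in Gleason's theorem, the difficulty is to show that what happens in incompatible contexts must fit together.

\section{A Gleason Analogue at Every Level}

Let us first recall the form of Gleason's theorem \cite{Gleason} that we need. If $3\leq\dim\V<\infty$, a bounded function $f:\PV\to\C$ which is additive on orthogonal pairs has the form
\begin{equation}
f(\alpha)=\tr(\alpha Y).
\label{gleason}
\end{equation}
Gleason proved this for non-negative $f$. The complex case follows on adding a large multiple of $\tr\alpha$ to the real and imaginary parts, as in \cite{ILS,Marlow}.

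Following \cite{Marlow}, let $M$ be the self-adjoint unitary which reverses the order of the factors of $\V$, and let $\lhd\alpha=M\alpha M$ be the temporal reversal of $\alpha$. We call $l:\PV\to\C$ an \emph{assignment of level $k$} if it has the following properties:
\begin{enumerate}
\item \emph{Conjugation}: $l(\lhd\alpha)=l(\alpha)^*$ for every $\alpha$,
\item \emph{Sum rule}: $l$ obeys (\ref{sumrule}),
\item \emph{Normalisation}: $l(\0)=0$ and $l(\1)=1$,
\item \emph{Boundedness}: $\sup_\alpha|l(\alpha)|<\infty$.
\end{enumerate}
For $k=1$ the first three are the axioms of \cite{Marlow}, with `disjoint' read as `orthogonal'. The proof given there also uses continuity, for which we substitute the weaker fourth axiom. Some such axiom is needed. If $e$ is a rank-one projection commuting with $M$, and $a$ is a discontinuous additive real function with $a(1)=1$, then $a(\tr(\alpha e))$ obeys the first three.

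Since $\alpha^2=\alpha$, different operators $Y$ on $\V^{\tensor k}$ can give the same function $\tr(\alpha^{\tensor k}Y)$. To remove this freedom we take $Y$ from
\begin{equation}
\Y_k:=\operatorname{span}_\C\{\alpha^{\tensor k}:\alpha\in\PV\}.
\end{equation}
Note that $\Y_1$ consists of all operators on $\V$.

\subsection*{Theorem 1}

Let $k\geq1$ and let $d=\dim\V$ be finite. If $d\geq k+2$, the formula
\begin{equation}
l(\alpha)=\tr(\alpha^{\tensor k}Y)
\label{main}
\end{equation}
gives a bijection between the assignments of level $k$ and the operators $Y\in\Y_k$ which satisfy
\begin{eqnarray}
&\mbox{a) }&Y^\dagger=M^{\tensor k}\,Y\,M^{\tensor k},\label{a}\\
&\mbox{b) }&\tr Y=1.\label{b}
\end{eqnarray}
If $2\leq d\leq k+1$, there is a continuous assignment of level $k$, with values in $[0,1]$, which is not a polynomial of any degree.

\subsection*{Proof}

For $k\geq0$, let $\A_k(d)$ be the space of all bounded complex functions on $\mathcal{P}(\C^d)$ which obey (\ref{sumrule}), with the supremum norm. Let $\Q_k(d)\subseteq\A_k(d)$ consist of the restrictions of polynomials of degree at most $k$ in the matrix entries. The substance of the theorem is that
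\begin{equation}
\A_k(d)=\Q_k(d)\qquad\mbox{whenever }d\geq k+2.
\label{AQ}
\end{equation}
The group $G=U(d)$ acts on both spaces by $(g\cdot f)(\alpha)=f(g^{-1}\alpha g)$. We will show that $\A_k(d)$ is a finite-dimensional continuous representation, and then find its highest weight vectors.

Both parts use the following observation. For a rank-one projection $e$ define
\begin{equation}
D_ef(\alpha):=f(\alpha+e)-f(\alpha),\qquad\alpha\perp e.
\label{D}
\end{equation}
If $f$ obeys the rule of level $k$ in dimension $d$, then $D_ef$ obeys the rule of level $k-1$ in dimension $d-1$. This is just (\ref{sumrule}) with $\alpha_{k+1}=e$.

We prove (\ref{AQ}) by induction on $k$. Level zero says that $f$ is constant, and level one is (\ref{gleason}) applied to $f-f(\0)$. So let $k\geq2$ and $d\geq k+2$, and suppose that $\A_{k-1}(d-1)=\Q_{k-1}(d-1)$.

\medskip\noindent\emph{Step 1: boundedness gives continuity.}
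Let $e_1,\dots,e_d$ be the projections onto the standard basis vectors. For $0\leq r\leq d-2$ put $\gamma_r=e_3+\dots+e_{r+2}$, so that $\gamma_0=\0$. Given $f\in\A_k(d)$ and $g\in G$, write $f^g(\alpha)=f(g\alpha g^\dagger)$ and define the second differences
\begin{equation}
b_r(g):=f^g(\gamma_r+e_1+e_2)-f^g(\gamma_r+e_1)-f^g(\gamma_r+e_2)+f^g(\gamma_r).
\end{equation}
For $i=1,2$ let $K_i$ be the group of unitaries commuting with $e_i$. If $h\in K_1$ then
\begin{equation}
b_r(gh)=(D_{e_1}f^g)\big(h(\gamma_r+e_2)h^\dagger\big)-(D_{e_1}f^g)\big(h\gamma_rh^\dagger\big).
\end{equation}
By the inductive hypothesis this is, for fixed $g$, a polynomial of degree at most $2k$ in the entries of $h$ and their conjugates. By symmetry the same is true for $h\in K_2$.

Let $\B$ be the space of all bounded functions $b$ on $G$ such that, for every $g$ and for $i=1,2$, the function $h\mapsto b(gh)$ on $K_i$ is a polynomial of this kind. These polynomials form a finite-dimensional space of Lipschitz functions on $K_i$. Hence there is a constant $L$, depending only on $k$ and $d$, such that
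\begin{equation}
|b(gh)-b(g)|\leq L\,\|b\|_\infty\|h-\1\|\qquad(b\in\B,\ g\in G,\ h\in K_1\cup K_2).
\label{lip}
\end{equation}

We reach the remaining directions in $G$ by combining short steps in $K_1$ and $K_2$, as in the Chow--Rashevskii theorem. The Lie algebras $\mathfrak{k}_1$ and $\mathfrak{k}_2$ together span the anti-Hermitian matrices whose $(1,2)$ entry is zero. For $0<\delta<1$ let $R_\delta\in K_1$ be the rotation through the angle $\delta$ in the $(2,3)$ plane. If $X\in\mathfrak{k}_2$ has only the entries $X_{13}=z$ and $X_{31}=-z^*$, then the $(1,2)$ entry of $R_\delta XR_\delta^{-1}$ is $\pm z\sin\delta$. So the map
\begin{equation}
K_1\times K_2\times K_2\to G,\qquad(h_1,h_2,h_3)\mapsto h_1h_2R_\delta h_3R_\delta^{-1},
\end{equation}
has surjective derivative at the identity. Consequently there is a neighbourhood $U_\delta$ of $\1$ in $G$, each element of which is a product of five elements of $K_1\cup K_2$ lying within $\delta$ of $\1$. By (\ref{lip}),
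\begin{equation}
|b(gu)-b(g)|\leq5L\delta\,\|b\|_\infty\qquad(b\in\B,\ g\in G,\ u\in U_\delta).
\end{equation}
The unit ball of $\B$ is therefore equicontinuous, and by the Arzel\`a--Ascoli theorem it is totally bounded. Thus $\B$ is a finite-dimensional space of continuous functions, and $G$ acts continuously on it by left translation.

Now consider the linear map
\begin{equation}
T:\A_k(d)\to\B^{\oplus(d-1)},\qquad Tf=(b_0,\dots,b_{d-2}),
\end{equation}
which intertwines the actions of $G$. Any mutually orthogonal triple $(e,e',\gamma)$, with $e$ and $e'$ of rank one, is unitarily equivalent to some $(e_1,e_2,\gamma_r)$. So $Tf=0$ means that $D_ef(\gamma+e')=D_ef(\gamma)$ for all such triples. This says that each $D_ef$ is constant, or equivalently that $f-f(\0)$ is additive. By (\ref{gleason}), $\ker T=\Q_1(d)$. It follows that $\A_k(d)$ is finite-dimensional.

Since $G$ acts on $\A_k(d)$ by isometries, the closure of its image is a compact group of matrices. Averaging an inner product over this group gives an invariant complement to $\ker T$. The action of $G$ is continuous on $\Q_1(d)$. It is also continuous on the complement, which $T$ embeds in $\B^{\oplus(d-1)}$. So $\A_k(d)$ is a continuous representation. As $G$ is transitive on the projections of each rank, every $f\in\A_k(d)$ is a continuous function.

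\medskip\noindent\emph{Step 2: the possible highest weight vectors.}
Let $\lambda=(\lambda_1\geq\dots\geq\lambda_s>0)$ be a partition, possibly empty, with $2s\leq d$. Put $\lambda_{s+1}=0$ and $|\lambda|=\sum_j\lambda_j$. For a square matrix $Z$ let $\Delta_j(Z)$ be its leading principal minor of order $j$, with $\Delta_0=1$. Define
\begin{equation}
\Phi_\lambda(Z):=\prod_{j=1}^s\Delta_j(Z)^{\lambda_j-\lambda_{j+1}},\qquad\phi_\lambda(\alpha):=\Phi_\lambda(Z(\alpha)),
\end{equation}
where $Z(\alpha)$ is the lower left corner of $\alpha$ with its rows reversed:
\begin{equation}
Z(\alpha)_{ab}=\alpha_{d+1-a,\,b},\qquad1\leq a,b\leq s.
\label{corner}
\end{equation}
The polynomial $\phi_\lambda$ has degree $|\lambda|$.

Since $Z(\alpha)=-Z(\1-\alpha)$, the determinant $\Delta_s(Z(\alpha))$ vanishes unless the rank $r$ of $\alpha$ satisfies $s\leq r\leq d-s$, and so does $\phi_\lambda(\alpha)$. For each $r$ in this range there is a projection of rank $r$ with $Z(\alpha)=\frac12\1$, and hence with $\phi_\lambda(\alpha)\neq0$. To obtain it, take the span of the sums of the $a$th and $(d+1-a)$th basis vectors for $a\leq s$, together with $r-s$ of the unused basis vectors.

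For an invertible upper triangular $g$ we have
\begin{equation}
\Delta_j(Z(g^{-1}\alpha g))=\Delta_j(Z(\alpha))\prod_{a=1}^j\frac{g_{aa}}{g_{d+1-a,\,d+1-a}}.
\end{equation}
So $\phi_\lambda$ is a highest weight vector, of weight
\begin{equation}
(\lambda_1,\dots,\lambda_s,0,\dots,0,-\lambda_s,\dots,-\lambda_1).
\label{weight}
\end{equation}
We now use the classical decomposition of functions on a complex Grassmannian \cite[Chapter 12]{GW}. The irreducible representations of $U(d)$ which occur in the continuous functions on the projections of rank $r$ are those of highest weight (\ref{weight}) with $s\leq\min(r,d-r)$, and each occurs once. Applying this to each rank in turn, we see that every highest weight vector in $\A_k(d)$ has the form
\begin{equation}
f(\alpha)=c(\tr\alpha)\,\phi_\lambda(\alpha)
\label{hw}
\end{equation}
for some $\lambda$ and some function $c$. Only the values of $c$ on $\{s,\dots,d-s\}$ matter, and we may choose the others freely.

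\medskip\noindent\emph{Step 3: the sum rule bounds the degree.}
We prove the following statement by a separate induction on $k\geq0$.
\begin{quote}
$(*)$ If $d\geq k+2$ and a non-zero function (\ref{hw}) obeys the rule of level $k$, then $|\lambda|\leq k$, and $c$ agrees on $\{s,\dots,d-s\}$ with a polynomial of degree at most $k-|\lambda|$.
\end{quote}
For $k=0$ the function is a non-zero constant. In particular $f(\0)\neq0$, so $\lambda$ is empty and $c$ is constant. Now let $k\geq1$.

Suppose first that $c$ is not constant on $\{s,\dots,d-s\}$, so that $2s<d$. The projection $e=e_{s+1}$ does not affect the corner (\ref{corner}). Writing $r=\tr\alpha$, we therefore have
\begin{equation}
D_ef(\alpha)=\big(c(r+1)-c(r)\big)\,\phi_\lambda(\alpha),
\end{equation}
where $\phi_\lambda$ is now formed in dimension $d-1$. This function is non-zero. By induction $|\lambda|\leq k-1$, and $c(r+1)-c(r)$ has degree at most $k-1-|\lambda|$ on $\{s,\dots,d-1-s\}$. Summing over $r$ gives $(*)$.

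It remains to take $c\equiv1$ and $s\geq1$, and to show that $|\lambda|\leq k$. Call a pair of matrices $(A,B)$, of sizes $s\times d$ and $d\times s$, \emph{admissible} if both have rank $s$ and $AB=0$. Then $Z(\alpha)=A_0\alpha B_0$ for a particular admissible pair. Every admissible pair equals $(A_0g^{-1},gB_0)$ for some $g\in GL(d,\C)$. To construct $g$, extend the columns of $B$ to a basis of $\ker A$, and then append preimages under $A$ of the standard basis of $\C^s$ in reverse order.

For fixed $\alpha_1,\dots,\alpha_{k+1}$, the sum rule for $\Phi_\lambda(A_0g^{-1}\alpha gB_0)$ is an identity holomorphic in $g$. It holds on $U(d)$, and hence on $GL(d,\C)$. So $\Phi_\lambda(A\alpha B)$ obeys the rule of level $k$ for \emph{every} admissible pair.

Let $v$ be the last standard column vector in $\C^s$ and put $E=vv^T$. Suppose that $A'$ and $B'$, of sizes $s\times(d-1)$ and $(d-1)\times s$, have rank $s$ and satisfy $A'B'=-tE$. Appending the column $tv$ to $A'$ and the row $v^T$ to $B'$ gives an admissible pair. Applying $D_{e_d}$, we find that
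\begin{equation}
F(\alpha):=\Phi_\lambda(A'\alpha B'+tE)-\Phi_\lambda(A'\alpha B')
\label{F}
\end{equation}
obeys the rule of level $k-1$ in dimension $d-1$. Note that adding $tE$ changes only the largest minor:
\begin{equation}
\Delta_s(Z+tE)=\Delta_s(Z)+t\,\Delta_{s-1}(Z).
\label{minor}
\end{equation}
There are two cases.

If $2s<d$, let $(A_0',B_0')$ be the admissible pair which gives the corner in dimension $d-1$, and choose $B_1$ with $A_0'B_1=E$. For small $t$ we may take $A'=A_0'$ and $B'=B_0'-tB_1$. Divide (\ref{F}) by $t$ and let $t\to0$. By (\ref{minor}) the limit is $\lambda_s\phi_\nu$, where $\nu$ is $\lambda$ with its last part lowered by one. Pointwise limits preserve the sum rule, so induction gives $|\lambda|-1\leq k-1$.

If $2s=d$, then $s\geq2$ because $d\geq3$. In dimension $2s-1$ choose $A'$ and $B'$ to select rows and columns so that $Z':=A'\alpha B'$ has entries $Z'_{ab}=\alpha_{2s-a,\,b}$. The selected rows and columns share only the index $s$, so $A'B'=E$ and $t=-1$. The leading block of $Z'$ of order $s-1$ is the corner (\ref{corner}) in this dimension. Let $r$ be the rank of $\alpha$. If $r\leq s-1$ then $\Delta_s(Z')=0$. If $r\geq s$ then $Z'-E=-A'(\1-\alpha)B'$ has rank at most $s-1$, so $\Delta_s(Z'-E)=0$. In either case (\ref{minor}) determines the other determinant, and with $\nu=(\lambda_1,\dots,\lambda_{s-1})$ we obtain
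\begin{equation}
F(\alpha)=
\begin{cases}
(-1)^{\lambda_s}\phi_\nu(\alpha),&r\leq s-1,\\
-\phi_\nu(\alpha),&r\geq s.
\end{cases}
\end{equation}
This is a non-zero function of the form (\ref{hw}). By induction,
\begin{equation}
(s-1)\lambda_s\leq|\nu|\leq k-1\leq d-3=2s-3.
\end{equation}
Hence $\lambda_s=1$ and $|\lambda|=|\nu|+1\leq k$. This proves $(*)$.

By $(*)$, every highest weight vector of $\A_k(d)$ lies in $\Q_k(d)$. A finite-dimensional continuous representation of $G$ is spanned by the translates of its highest weight vectors, and $\Q_k(d)$ is invariant. This proves (\ref{AQ}).

\medskip\noindent\emph{Step 4: the operator $Y$.}
Let $l$ be an assignment of level $k$, with $d\geq k+2$. By (\ref{AQ}) it is a polynomial of degree at most $k$, and it has no constant term because $l(\0)=0$. Repeated use of $\alpha_{ab}=\sum_j\alpha_{aj}\alpha_{jb}$ raises each monomial to degree exactly $k$. So $l(\alpha)$ is the value of a linear functional at $\alpha^{\tensor k}$. The space $\Y_k$ is closed under adjoints, so the trace pairing is non-degenerate on it, and (\ref{main}) holds for exactly one $Y\in\Y_k$.

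Conversely, every function (\ref{main}) is bounded, obeys the sum rule and vanishes at $\0$. The functions $l(\alpha)^*$ and $l(\lhd\alpha)$ are represented by $Y^\dagger$ and $M^{\tensor k}YM^{\tensor k}$, both of which lie in $\Y_k$. By uniqueness, conjugation is equivalent to (\ref{a}). Finally, $l(\1)=1$ is (\ref{b}).

\medskip\noindent\emph{Step 5: the small dimensions.}
Let $2\leq d\leq k+1$, and let $e$ project onto an eigenvector of $M$. Put $\chi(\alpha)=\max\{0,4\tr(\alpha e)-3\}$ if $\alpha$ has rank one, and $\chi(\alpha)=0$ otherwise. Define
\begin{equation}
l(\alpha):=\frac1d\Big(\tr\alpha+\chi(\alpha)-(-1)^d\chi(\1-\alpha)\Big).
\label{counter}
\end{equation}
This is real, continuous, normalised and unchanged by $\lhd$. The terms in $\chi$ vanish at $\0$ and $\1$, and together have modulus at most one, so $0\leq l\leq1$.

If some $\alpha_i$ in (\ref{sumrule}) is zero, the terms of that sum cancel in pairs. Otherwise $d=k+1$ and $\sum_i\alpha_i=\1$. The trace obeys the rule, and the two sums involving $\chi$ cancel when $S$ is replaced by its complement in one of them. So $l$ is an assignment of level $k$.

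On the connected manifold of rank-one projections, $l=1/d$ throughout the open set $\frac14<\tr(\alpha e)<\frac34$, whereas $l(e)=2/d$. Thus $l$ is not real analytic there, and cannot be a polynomial. $\square$

\section{Discussion}

Conjugation and normalisation played no part in (\ref{AQ}), and nor did the tensor product structure of $\V$. So for any bounded function on $\mathcal{P}(\C^d)$, the least level of sum rule that it obeys equals its least degree as a polynomial, provided that one of these numbers is at most $d-2$. The first number is defined within commuting families of propositions, while the second concerns all propositions at once.

The proof also counts the freedom at each level. By $(*)$, when $d\geq k+2$ the representation of highest weight (\ref{weight}) occurs in $\A_k(d)$ exactly
\begin{equation}
1+\min(k-|\lambda|,\;d-2s)
\end{equation}
times if $|\lambda|\leq k$, and otherwise not at all. Ehler and Gr\"af \cite{EG} studied the corresponding multiplicities for polynomials on unions of real Grassmannians, where the polynomial form is given from the start.

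One might wish to assign numbers only to homogeneous histories. Suppose that $k+2\leq\dim\mathcal{H}<\infty$. Let $p(\hat\alpha_n,\dots,\hat\alpha_1)$ be bounded, vanish when any entry is zero, and obey the rule of level $k$ in each entry separately. Then
\begin{equation}
p(\hat\alpha_n,\dots,\hat\alpha_1)=\tr(\alpha^{\tensor k}Y)
\label{product}
\end{equation}
for some $Y$, with $\alpha$ as in (\ref{homog}). Indeed, by (\ref{AQ}) and Step 4, as a function of one entry $p$ lies in a fixed finite-dimensional space of homogeneous polynomials of degree $k$. Its coefficients in a basis of that space are linear combinations of its values at finitely many fixed projections. They therefore satisfy the same hypotheses in the other entries, and we can repeat the argument.

In particular, $p$ extends to all of $\PV$ with the same level of interference. For $k=1$, (\ref{product}) is the representation underlying the theorem of Fullwood and Yang \cite{FY}. They point out that sequential measurement probabilities generally fall outside their theorem. Such probabilities obey the hypotheses above with $k=2$.

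Theorem 1 does not say which level nature uses. Like the theorem of \cite{Marlow}, it also does not single out the particular operators $Y$ which give (\ref{two}). It determines all the assignments that are available once a level has been chosen.

\section{Infinite Dimensions}

Now let $\V$ be infinite-dimensional, and not necessarily separable. Call $f$ \emph{normal} if $f(\alpha_i)\to f(\alpha)$ whenever $\alpha_i$ is an increasing net of projections with supremum $\alpha$.

We cannot expect (\ref{main}) with a trace-class $Y$, just as we cannot for decoherence functionals \cite{RWtrace}. Take $f(\alpha)=\|\beta\alpha\psi\|^2$, where $\beta$ is a projection of infinite rank which annihilates the unit vector $\psi$. This is bounded, normal and of level two. Let $\alpha_i$ project onto $\psi+v_i$, where the $v_i$ are orthonormal vectors in the range of $\beta$. Then $f(\alpha_i)=\frac14$. But $\alpha_i\to\frac12|\psi\rangle\langle\psi|$ weakly, so a trace-class $Y$ would give $f(\alpha_i)\to2^{-k}f(|\psi\rangle\langle\psi|)=0$.

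The polynomial form does survive. Let $\K$ be the real Banach space of self-adjoint compact operators on $\V$. A \emph{continuous polynomial of degree at most $k$} on $\K$ is a function $q(x)=\sum_{j=0}^kT_j(x,\dots,x)$, where $T_j$ is a bounded complex-valued $j$-linear form.

\subsection*{Theorem 2}

Let $\V$ be infinite-dimensional and $k\geq1$. For every continuous polynomial $q$ of degree at most $k$ on $\K$, the limit
\begin{equation}
f(\alpha)=\lim_{\beta\uparrow\alpha}q(\beta)
\label{limit}
\end{equation}
over the finite-rank projections $\beta\leq\alpha$ exists, and defines a bounded normal function obeying the rule of level $k$. Every bounded normal function obeying that rule arises in this way, and $q$ can be chosen so that
\begin{equation}
\sup\{|q(x)|:x\in\K,\ \0\leq x\leq\1\}=\sup_\alpha|f(\alpha)|.
\label{norm}
\end{equation}

\subsection*{Proof}

Let $f$ be bounded and normal and obey the rule, and put $C=\sup|f|$. By (\ref{AQ}) it is a polynomial on the projections of each finite-dimensional subspace. These polynomials are not unique, and we must choose them with a bound that does not depend on the subspace.

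Fix a subspace $\E$ of finite dimension $N\geq1$. For $m\geq N+2$ choose a subspace $\F\perp\E$ of dimension $km$. Represent $f$ on $\mathcal{P}(\E\oplus\F)$ by a polynomial of degree at most $k$, and average it over conjugation by the unitary group of $\F$. The result is a polynomial $w(x,z,y)$ in the blocks of
\begin{equation}
\begin{pmatrix}x&z^\dagger\\ z&y\end{pmatrix}.
\label{block}
\end{equation}
We have $|w|\leq C$ on projections, and $w(\alpha,0,0)=f(\alpha)$ for $\alpha\in\mathcal{P}(\E)$.

By the first fundamental theorem for vectors, covectors and a matrix \cite{Procesi}, the polynomials invariant under this group are generated by the entries of $x$, the entries of $z^\dagger y^jz$ for $j\geq0$, and the traces $\tr y^j$ for $j\geq1$. These generators are homogeneous, of degrees $1$, $j+2$ and $j$. So $w$ is a linear combination of products of them of total degree at most $k$.

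We now use the standard dilation of a positive contraction to a projection \cite{Halmos}. Choose an isometry $u:\E\to\F$, and for $\0\leq x\leq\1$ on $\E$ put
\begin{equation}
z=u\sqrt{x-x^2},\qquad y=u(\1-x)u^\dagger,\qquad q_m(x):=w(x,z,y).
\end{equation}
Then (\ref{block}) is the projection onto the range of the isometry $\xi\mapsto(\sqrt x\,\xi,\,u\sqrt{\1-x}\,\xi)$, so $|q_m(x)|\leq C$. Moreover
\begin{equation}
z^\dagger y^jz=x(\1-x)^{j+1},\qquad\tr y^j=\tr(\1-x)^j,
\end{equation}
which have degrees $j+2$ and $j$ in $x$. Hence $q_m$ is a polynomial of degree at most $k$.

Next fix $\alpha\in\mathcal{P}(\E)$. If $y$ is a projection of rank $t$ on $\F$, the form of the generators shows that $w(\alpha,0,y)=\eta(t)$ for a polynomial $\eta$ of degree at most $k$. We have $\eta(0)=f(\alpha)$ and $q_m(\alpha)=\eta(N-\tr\alpha)$. If $L_0,\dots,L_k$ are the Lagrange polynomials for the nodes $0,\dots,k$, then
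\begin{equation}
\eta(t)=\sum_{j=0}^k\eta(jm)\,L_j(t/m),\qquad|\eta(jm)|\leq C.
\end{equation}
Since $N$ is fixed, it follows that $q_m(\alpha)\to f(\alpha)$ as $m\to\infty$. The $q_m$ have bounded degree and are uniformly bounded on a set with non-empty interior, so a subsequence converges. Its limit $q_\E$ has degree at most $k$, agrees with $f$ on $\mathcal{P}(\E)$, and is bounded by $C$ for $\0\leq x\leq\1$.

Take an ultrafilter on the directed set of subspaces $\E$ which contains all its tails. For fixed $\E_0$, the restrictions of the $q_\E$ with $\E\supseteq\E_0$ to operators on $\E_0$ lie in a bounded subset of a finite-dimensional space. So $q(x)=\lim_\E q_\E(x)$ exists for every self-adjoint $x$ of finite rank, and is a polynomial of degree at most $k$ on the operators on each $\E_0$. It agrees with $f$ on finite-rank projections and is bounded by $C$ on positive contractions.

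Interpolating $t\mapsto q(tx)$ on $[0,1]$ bounds each homogeneous part of $q$ on positive contractions. Polarisation, using sums of subsets of the arguments, then bounds the associated multilinear forms on positive contractions. Splitting each argument into positive and negative parts bounds them on the unit ball. Thus $q$ extends continuously to $\K$. Normality gives (\ref{limit}), and (\ref{limit}) together with the bound by $C$ gives (\ref{norm}).

For the other direction let $q$ be given. We use the theorem of Bogdanowicz and Pe\l czy\'nski \cite{Bog,Pel}, in the form that a continuous scalar polynomial on $c_0$ is a uniform limit, on the unit ball, of polynomials in finitely many coordinates (see \cite{Dineen}). If the net in (\ref{limit}) were not Cauchy, there would be an $\epsilon>0$ and finite-rank projections $\0<\beta_1<\beta_2<\cdots$ with $|q(\beta_{i+1})-q(\beta_i)|\geq\epsilon$. The projections $\beta_1,\beta_2-\beta_1,\dots$ span a copy of $c_0$ in $\K$, in which $\beta_i=(1,\dots,1,0,\dots)$. The quoted theorem then makes $q(\beta_i)$ converge, a contradiction. So $f$ is well defined. It is bounded, and it equals $q$ on finite-rank projections.

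To prove normality, let $\alpha_i\uparrow\alpha$ and $\epsilon>0$. Choose a finite-rank $\beta\leq\alpha$ such that $|q(\gamma)-f(\alpha)|\leq\epsilon$ for all finite-rank $\gamma$ between $\beta$ and $\alpha$. The projection $\beta_i$ onto the range of $\alpha_i\beta$ converges to $\beta$ in norm. So for large $i$ there are unitaries $u_i$, commuting with $\alpha$, such that $u_i\beta_iu_i^\dagger=\beta$ and $\|u_i-\1\|\to0$. If $\gamma$ has finite rank and $\beta_i\leq\gamma\leq\alpha_i$, then $u_i\gamma u_i^\dagger$ lies between $\beta$ and $\alpha$, and is within $2\|u_i-\1\|$ of $\gamma$. Since $q$ is uniformly continuous on the unit ball, $\limsup_i|f(\alpha_i)-f(\alpha)|\leq\epsilon$.

Finally, (\ref{sumrule}) holds for projections of finite rank because $q$ has degree at most $k$. It extends to all projections by normality. $\square$

\section{Conclusion}

Additivity is the first of a sequence of axioms, each of which determines the form of a bounded assignment to history propositions. Forbidding interference of order $k+1$ forces a trace rule on $k$ copies of the history space as soon as its finite dimension reaches $k+2$. In dimensions $2$ to $k+1$ it does not, even for continuous assignments with values in $[0,1]$. In infinite dimensions the bounded normal solutions are exactly the limits (\ref{limit}) of continuous polynomials of degree at most $k$.

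We have not treated assignments which fail to be normal, or propositions drawn from a general von Neumann algebra. Our proofs rely on compact unitary groups, and an extension to all levels in those settings would seem to need another idea.

\end{document}
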